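\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}[1]{\lVert #1 \rVert_1}
\newcommand{\Ex}{\mathrm{Ex}^\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Higman's embedding theorem for higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every recursively presented connected space $Y$ maps to a space $X$ with finitely many cells in each dimension, injectively on fundamental groups, so that the universal cover of $X$ is a wedge of copies of the universal cover of $Y$. In general no finite number of copies suffices. This extends Higman's embedding theorem, in its recent $F_\infty$ form, from groups to $\infty$-groups. We deduce exactly which spaces occur as universal covers, and hence as iterated loop spaces, of finite complexes after wedging with two spheres. We also obtain, for each $n$, a closed manifold with a covering space that has every recursively presented connected $n$-dimensional space as a homotopy retract. The proof builds $X$ by pushouts along 0-truncated maps, working downwards through the dimensions, and uses Kleene's recursion theorem to do without a top dimension.
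\end{abstract}
\maketitle

\section{Introduction}

Given a space $X$ built from points by finitely many pushouts, i.e.\ a finite complex, one would like to know what its loop spaces can be. W\"arn's zigzag construction describes the path spaces of a single pushout as sequential colimits of further pushouts, and he points out how little is known qualitatively about the higher path spaces~\cite[Section 8]{warn}. For connected $X$ the question has two parts: the fundamental group, and the universal cover $\widetilde X$, which determines $\Omega^kX$ for $k \ge 2$. The universal cover is subject to two evident constraints. It is finite-dimensional, and it is \emph{recursively presented}, meaning that an algorithm can list the simplices of a model for it.

For fundamental groups, Higman showed that computability is the only constraint once we pass to subgroups: a finitely generated group embeds in a finitely presented group if and only if it is recursively presented~\cite{higman}. Sapir proved a version for aspherical 2-complexes~\cite{sapir}. Whether the larger group can be chosen to have a classifying space with finitely many cells in higher dimensions remained open for a long time; see~\cite{ffz}. It was settled recently by Bartholdi and Mikhailov for any finite range of dimensions~\cite{bm}, and by OpenAI for all dimensions at once~\cite{openai}.

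These results concern aspherical spaces. So does the work of Baumslag, Dyer and Miller, who realise a large class of recursively presented abelian groups in the homology of finitely presented groups~\cite{bdm}. For higher homotopy groups of finite complexes, there are conditions on the fundamental group which force infinite generation~\cite{damian,suwu}. Our aim is to prescribe the whole homotopy type of the universal cover.

In this paper we prove an embedding theorem for arbitrary recursively presented spaces $Y$ (Theorem~\ref{main}). We construct a space $X$ with finitely many cells in each dimension and a map $Y \to X$, injective on fundamental groups, such that the following square of 1-truncations is a pushout.
\[
\begin{tikzcd}
Y \arrow[r] \arrow[d] & X \arrow[d]\\
\tr Y \arrow[r] & \tr X
\arrow[ul, phantom, "\ulcorner", very near start]
\end{tikzcd}
\]
We call such a map an \emph{aspherical extension}. Informally, all the higher homotopy of $Y$ survives in $X$, and $X$ has no more than this forces it to have. For connected $Y$ we get
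\[
\widetilde X \simeq \bigvee_{\N} \widetilde Y,
\]
and $Y$ is a retract of a covering space of $X$. In terms of $\infty$-groups, $\Omega Y$ embeds in $\Omega X$, and the identity component of $\Omega X$ is a free product of conjugates of the identity component of $\Omega Y$. There is no restriction on the dimension of $Y$, and the number of cells of $X$ in each dimension is bounded independently of $Y$.

It follows that the two evident constraints are the only ones, up to stabilisation. As $K$ ranges over finite connected $n$-complexes, $n \ge 2$, the universal covers of $K \vee S^1 \vee S^n$ are exactly the spaces $\bigvee_\N (Y \vee S^n)$ with $Y$ simply connected, recursively presented, and of dimension at most $n$ (Theorem~\ref{classification}). Moreover a single finite complex contains all such $Y$ as retracts of its universal cover (Theorem~\ref{universal}). Some stabilisation is necessary: no non-empty finite wedge of rational 2-spheres is the universal cover of a complex with finite 2-skeleton (Theorem~\ref{sharp}).

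The construction is easiest to see when $Y$ is an infinite graph. We first make all edges isomorphic, by enlarging the set of edges to a connected groupoid with a well-chosen vertex group $U$. Isomorphisms between edges force isomorphisms between their endpoints, and these generate a groupoid on the set of vertices. We embed this too in a connected groupoid with vertex group $U$. The result is a graph of groups with one vertex and one edge. For a finite-dimensional complex we proceed in the same way from the top dimension down. Each step replaces the universal cover by a tree of copies of itself glued along simplices, which is a wedge up to homotopy.

If $Y$ is infinite-dimensional there is no first step. The embedding in dimension $k$ depends on the one in dimension $k+1$, and the proof of correctness is a downward induction with no base case. We deal with both problems using a program that knows its own index, and so knows all the embeddings in advance. It reveals $Y$ one finite piece at a time, and after each piece it waits until it has found certain null-homotopies in $X$. If it waited forever, we would be in the finite-dimensional situation, where these null-homotopies exist.

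The embedding theorem for ordinary groups is an input to our argument, and we do not give a new proof of it. We also do not determine which individual spaces are universal covers of finite complexes before stabilisation. Unlike~\cite{warn}, we work with ordinary spaces and classical logic.

\subsection*{Outline}
\begin{itemize}
\item In Section~\ref{preliminaries}, we collect what we need about pushouts, computability, and groups.
\item In Section~\ref{extensions}, we introduce aspherical extensions and describe their covering spaces.
\item In Section~\ref{groupoids}, we obtain aspherical extensions from finite-dimensional semisimplicial groupoids.
\item In Section~\ref{embedding}, we prove the embedding theorem.
\item In Section~\ref{covers}, we apply it to finite complexes and show that infinitely many copies are needed.
\item In Section~\ref{outlook}, we list some remaining questions.
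\end{itemize}

\section{Preliminaries}\label{preliminaries}

By a space we mean a homotopy type. Pushouts, fibres, and retracts are taken in the homotopical sense unless we call them \emph{strict}. We write $B \sqcup^A C$ for a pushout, $1$ for the point, and $\tr X$ for the 1-truncation of $X$. We identify groupoids with their nerves, so that a groupoid is a 1-truncated space, and we call a space with contractible components a set. We use freely that pushouts are universal, i.e.\ stable under pullback.

A space has \emph{finite type} if it is equivalent to a CW complex with finitely many cells in each dimension. It has \emph{dimension at most $n$} if it is equivalent to a CW complex of dimension at most $n$.

\subsection*{Pushouts of faithful maps}
We call a map \emph{faithful} if it is injective on $\pi_1$ at every basepoint. A map of groupoids is faithful if and only if it is 0-truncated, i.e.\ its fibres are sets. The following goes back to Whitehead~\cite{whitehead}; we quote it in the form given in~\cite[Theorems 5.3 and 5.4]{warn}.

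\begin{theorem}\label{whitehead}
Let $B \leftarrow A \to C$ be faithful maps of groupoids. Then their pushout $D$ in spaces is a groupoid, and $B \to D$ and $C \to D$ are faithful.
\end{theorem}

\begin{lemma}\label{faithful-pushout}
Let $B \leftarrow A \to C$ be faithful maps of spaces, with pushout $D$.
\begin{enumerate}[(i)]
\item We have $\tr D \simeq \tr B \sqcup^{\tr A} \tr C$, and $B \to D$ and $C \to D$ are faithful.
\item If the span consists of functors between groupoids, one of them injective on objects, then $D$ is the strict pushout of groupoids.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\tr D$ is always the 1-truncation of $\tr B \sqcup^{\tr A} \tr C$, so (i) follows from Theorem~\ref{whitehead}. In (ii), one leg is injective on nerves, so $D$ is modelled by the strict pushout of nerves. This is 1-truncated by Theorem~\ref{whitehead}. Its fundamental groupoid is the strict pushout of groupoids, since the fundamental groupoid functor is left adjoint to the nerve.
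\end{proof}

\subsection*{Recursively presented spaces}
A \emph{simplicial complex} is for us a set $Y$ of non-empty finite subsets of $\N$, closed under passing to non-empty subsets. We write $Y_k$ for the set of its $k$-simplices and $|Y|$ for its realisation. The letters $\alpha,\beta,\gamma$ always denote strictly increasing maps between finite ordinals $[k]=\{0,\dots,k\}$. Using the order on $\N$, each $\alpha : [k] \to [l]$ gives a face map $\alpha^* : Y_l \to Y_k$.

\begin{definition}
A space is \emph{recursively presented} if it is equivalent to $|Y|$ for a recursively enumerable simplicial complex $Y$.
\end{definition}

Such a complex is the union of a computable sequence $Y^0 \subseteq Y^1 \subseteq \cdots$ of finite complexes. It is convenient to allow more flexible models as well. An \emph{enumeration} of a simplicial set is a recursively enumerable set of names for its simplices, each simplex having at least one name, such that dimensions, faces, and degeneracies are computable on names, and the relation of naming the same simplex is recursively enumerable. An enumerated simplicial set is the colimit of a computable sequence of finite simplicial sets. Triangulating the mapping telescope shows that it is recursively presented.

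For example, the nerve of a recursively presented group is enumerated by strings of words. The universal cover of a finite connected simplicial complex is enumerated by pairs consisting of a simplex and an edge path from the basepoint to its first vertex.

If $S$ is enumerated and $T$ is a finite simplicial set, then we can list the maps $T \to S$, and equality of two such maps is recursively enumerable. Enumerations therefore pass, uniformly, to Kan's fibrant replacement $\Ex S$~\cite{kan}. They also pass uniformly to finite products, enumerable coproducts, strict pushouts and coequalisers of computable maps, and the nerve of the fundamental groupoid. All these constructions commute with sequential colimits.

\subsection*{A universal group}
The following is the main result of~\cite{openai}.

\begin{theorem}\label{universal-group}
There is a group $U$ which contains a copy of every finitely presented group and whose classifying space $BU$ has finite type.
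\end{theorem}

We fix such a group and a finite presentation of it. Let $\Phi$ be the free group on the generators. Equality in $U$ is a recursively enumerable relation on $\Phi$.

Let $\Xi$ be a computable set of symbols, and let $(W_e)_{e \in \N}$ be a standard numbering of the recursively enumerable sets of equations between group words in $\Xi$. Put $P_e = \langle \Xi \mid W_e \rangle$.

\begin{lemma}\label{uniform}
There is a total computable function $\N \times \Xi \to \Phi$, written $(e,x) \mapsto \iota_e(x)$, such that each $\iota_e$ induces an injective homomorphism $P_e \to U$.
\end{lemma}
\begin{proof}
The free product of all the $P_e$ has generating set $\N \times \Xi$ and a recursively enumerable set of relations. The embedding of Higman, Neumann and Neumann sends its generators to explicit words in two letters, and embeds it in the two-generator group whose relations are obtained by substituting these words~\cite[proof of Theorem IV.3.1]{ls}. That group embeds in a finitely presented group by Higman's theorem, and hence in $U$. Choose elements of $\Phi$ representing the images of the two letters.
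\end{proof}

Note that computing $\iota_e$ does not involve running the program $e$. We will combine this with Kleene's recursion theorem~\cite[Theorem II.3.1]{soare}: for any algorithm which takes a number $e$ and enumerates a set of equations, there is an input $e$ for which this set is $W_e$.

\section{Aspherical extensions}\label{extensions}

\begin{definition}
A map $Y \to X$ is an \emph{aspherical extension} if it is faithful and $X \sqcup^Y \tr Y$ is a groupoid.
\end{definition}

The map $X \to X \sqcup^Y \tr Y$ is always an equivalence on 1-truncations. So the second condition says that the square in the introduction is a pushout.

\begin{lemma}\label{closure}
Faithful maps of groupoids are aspherical extensions. Aspherical extensions are closed under composition, and under pushout along faithful maps.
\end{lemma}
\begin{proof}
The first claim is immediate, and closure under composition follows by pasting pushout squares. Let $A \to C$ be an aspherical extension, let $A \to B$ be faithful, and put $D = B \sqcup^A C$. By pasting,
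\[
D \sqcup^B \tr B \simeq C \sqcup^A \tr B
\simeq (C \sqcup^A \tr A) \sqcup^{\tr A} \tr B
\simeq \tr C \sqcup^{\tr A} \tr B.
\]
By Lemma~\ref{faithful-pushout}, this is a groupoid and $B \to D$ is faithful.
\end{proof}

\begin{lemma}\label{structure}
Let $Y \to X$ be an aspherical extension of connected spaces, with fundamental groups $G \le \Gamma$.
\begin{enumerate}[(i)]
\item The translates of $\widetilde Y \to \widetilde X$ give an equivalence $\bigvee_{\Gamma/G} \widetilde Y \simeq \widetilde X$.
\item The space $Y$ is a retract of the covering space $\widehat X$ of $X$ corresponding to $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pull back the pushout $X \sqcup^Y BG \simeq B\Gamma$ along the basepoint of $B\Gamma$. We find that the span
\[
\Gamma/G \longleftarrow \bigsqcup_{\Gamma/G} \widetilde Y \longrightarrow \widetilde X
\]
has contractible pushout. By Mayer--Vietoris, its right leg is an isomorphism on homology in positive degrees. Deform this leg to be pointed on each summand. We obtain a homology equivalence $\bigvee_{\Gamma/G} \widetilde Y \to \widetilde X$ between simply connected spaces, proving (i).

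For (ii), pull back along $BG \to B\Gamma$ instead. The pullback of $X$ is $\widehat X$. The pullback of $Y$ is a covering space of $Y$ with a section, so it has the form $Y \sqcup Y'$. The pullback of $BG$ is a groupoid, and $Y \sqcup Y'$ maps to it with simply connected fibres, so it is $BG \sqcup \tr{Y'}$. Hence the space $X' = \widehat X \sqcup^{Y'} \tr{Y'}$ satisfies $X' \sqcup^Y BG \simeq BG$. Both maps in $Y \to \widehat X \to X'$ are equivalences on 1-truncations. Their composite is therefore an aspherical extension of index one, and so an equivalence by (i).
\end{proof}

\section{Semisimplicial groupoids}\label{groupoids}

Let $Y$ be a simplicial complex. A \emph{semisimplicial groupoid on $Y$} consists of groupoids $A_k$ with object sets $Y_k$, and functors $\alpha^* : A_l \to A_k$ extending the face maps of $Y$, such that $\mathrm{id}^* = \mathrm{id}$ and $(\beta\alpha)^* = \alpha^*\beta^*$ strictly. The complex $Y$ is itself an example, with only identity arrows.

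The \emph{realisation} $|A|$ is the colimit of this diagram in spaces. We model it by the simplicial set obtained by gluing the products $A_k \times \Delta^k$ along faces. It contains $|Y|$. We write $\Delta[m]$ for the semisimplicial set whose $k$-simplices are the maps $\alpha : [k] \to [m]$. Its realisation is contractible.

We pass from $Y$ to $A$ by adding arrows one dimension at a time, starting at the top.

\begin{construction}\label{filtration}
For $m \ge 0$, define a semisimplicial groupoid $A^m$ on $Y$ as follows. The groupoid $A^m_k$ has a generator
\[
[\alpha,g] : \alpha^*y \to \alpha^*y'
\]
for each $\alpha : [k] \to [l]$ with $l \ge m$ and each arrow $g : y \to y'$ of $A_l$. The relations are
\[
[\alpha,g'g] = [\alpha,g'][\alpha,g], \qquad [\beta\alpha,g] = [\alpha,\beta^*g],
\]
whenever both sides are defined. The face maps are $\gamma^*[\alpha,g] = [\alpha\gamma,g]$.
\end{construction}

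Sending $[\alpha,g]$ to $\alpha^*g$ defines a map $A^m \to A$. It is an isomorphism in degrees $k \ge m$, with inverse $g \mapsto [\mathrm{id},g]$. In particular $A^0 = A$. If $m > \dim Y$ there are no generators, so $A^m = Y$.

We write $L_m$ for $A^{m+1}_m$. This is the groupoid of those isomorphisms between $m$-simplices which are forced by higher dimensions. To get $A^m$ from $A^{m+1}$, we add the generators $[\alpha,g]$ where $\alpha$ has codomain $[m]$, and the relations involving them. Comparing presentations, the following square is a strict pushout of groupoids in each degree.
\begin{equation}\label{step}
\begin{tikzcd}
L_m \times \Delta[m] \arrow[r] \arrow[d] & A_m \times \Delta[m] \arrow[d]\\
A^{m+1} \arrow[r] & A^m
\arrow[ul, phantom, "\ulcorner", very near start]
\end{tikzcd}
\end{equation}

\begin{definition}
We say that $A$ is \emph{faithful} if $L_m \to A_m$ is faithful for every $m$.
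\end{definition}

To keep control of the vertical maps in \eqref{step}, we adapt the notion of development from the theory of complexes of groups~\cite[Chapter III.$\mathcal C$]{bh}.

\begin{definition}
The \emph{development} of $A$ at a point $p$ of $\tr{|A|}$ is the semisimplicial space whose $k$th term is the fibre of $A_k \to \tr{|A|}$ over $p$. We say that $A$ is \emph{developable} if each development is a semisimplicial set in which, for every simplex $z$, the faces $\alpha^*z$ are pairwise distinct.
\end{definition}

If $A$ is developable, then each map $A_k \to |A|$ is faithful. These maps commute with the face functors up to homotopy, so every $\alpha^*$ is faithful as well.

\begin{theorem}\label{finite-dimensional}
Let $A$ be a faithful semisimplicial groupoid on a finite-dimensional simplicial complex $Y$. Then $|Y| \to |A|$ is an aspherical extension.
\end{theorem}
\begin{proof}
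We show by downward induction on $m$ that $A^m$ is developable and that $|Y| \to |A^m|$ is an aspherical extension. For $m > \dim Y$ we have $A^m = Y$. The developments are then the universal covers of the components of $Y$, and the faces of a simplex are distinct because their images in $Y$ are.

Suppose the claim holds for $m+1$. The left map of \eqref{step} is degreewise faithful since $A^{m+1}$ is developable. The top map is degreewise faithful by assumption, and it is bijective on objects. By Lemma~\ref{faithful-pushout}~(ii), the square is a pushout of spaces in each degree. Taking realisations gives
\[
|A^m| \simeq |A^{m+1}| \sqcup^{L_m} A_m.
\]
The map $L_m = A^{m+1}_m \to |A^{m+1}|$ is faithful by developability. By Lemma~\ref{closure}, the map $|A^{m+1}| \to |A^m|$ is an aspherical extension, and hence so is $|Y| \to |A^m|$.

It remains to show that $A^m$ is developable. Put $B = \tr{|A^{m+1}|}$ and $D = \tr{|A^m|}$. By Lemma~\ref{faithful-pushout}~(i), we have $D \simeq B \sqcup^{L_m} A_m$, and the three groupoids in this span map faithfully to $D$. Fix a point $p$ of $D$. Taking fibres over $p$ gives a span of sets
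\[
V \longleftarrow E \longrightarrow V'
\]
with contractible pushout. We regard this as a tree $T$ with vertex set $V \sqcup V'$ and edge set $E$; it is the Bass--Serre tree.

The fibre of $A^{m+1}$ over $p$ is a disjoint union $\bigsqcup_{v \in V} Z_v$, where $Z_v$ is the development of $A^{m+1}$ at the image of $v$ in $B$. By universality, the development $Z$ of $A^m$ at $p$ is the pushout of
\[
\bigsqcup_{v \in V} Z_v \longleftarrow E \times \Delta[m] \longrightarrow V' \times \Delta[m].
\]
This span lies over the span defining $T$. Its left leg sends $(\epsilon,\alpha)$ to $\alpha^*z_\epsilon$, where $z_\epsilon$ is an $m$-simplex of $Z_v$ and $v$ is the endpoint of $\epsilon$ in $V$.

In degree $k$ this is a span of sets, so $Z_k$ is the realisation of a graph $T_k$ with a map $T_k \to T$. We claim that distinct edges of $T_k$ at a common vertex have distinct images in $T$. The edges at a vertex $(v',\alpha)$ all have the form $(\epsilon,\alpha)$, so they are determined by $\epsilon$. The edges at a vertex $z$ of $(Z_v)_k$ are the pairs $(\epsilon,\alpha)$ with $\alpha^*z_\epsilon = z$. Here too $\epsilon$ determines $\alpha$, since the faces of $z_\epsilon$ are distinct. This proves the claim.

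Consequently a path without backtracking in $T_k$ maps to such a path in $T$. Since $T$ is a tree, it follows that $T_k$ has no cycles, and that distinct vertices of $T_k$ over the same vertex of $T$ lie in distinct components. The first fact says that $Z_k$ is a set. The second says that each $Z_v$ and each $\{v'\} \times \Delta[m]$ maps injectively to $Z$. Every simplex of $Z$ comes from one of these, so its faces are distinct.
\end{proof}

\section{The embedding theorem}\label{embedding}

We now look for a semisimplicial groupoid on $Y$ in which every non-empty term is equivalent to $BU$. Its face functors will be read off from the embeddings of Lemma~\ref{uniform}. We take $\Xi$ to be the set of symbols
\[
x(\alpha,w,y,y'),
\]
where $\alpha : [k] \to [l]$ with $k < l$, where $w \in \Phi$, and where $y,y'$ are subsets of $\N$ of size $l+1$.

\begin{construction}\label{groupoid-construction}
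Given $e \in \N$ and a simplicial complex $K$, let $R_e(K)$ be the following set of equations. Here $y,y',y''$ range over simplices of $K$ of the appropriate dimension, and neither $\alpha$ nor $\beta$ is an identity.
\begin{enumerate}[(R1)]
\item $x(\alpha,w,y,y') = x(\alpha,w',y,y')$ whenever $w = w'$ in $U$.
\item $x(\alpha,w'w,y,y'') = x(\alpha,w',y',y'')\,x(\alpha,w,y,y')$.
\item $x(\beta\alpha,w,y,y') = x\bigl(\alpha,\ \iota_e(x(\beta,w,y,y')),\ \beta^*y,\ \beta^*y'\bigr)$.
\end{enumerate}
Suppose that $R_e(K) \subseteq W_e$. We then define a semisimplicial groupoid $A_e(K)$ on $K$. The arrows $y \to y'$ between any two $l$-simplices are the elements of $U$, composed by multiplication. For $\alpha$ not an identity, $\alpha^*$ sends the arrow $y \to y'$ represented by $w$ to the arrow $\alpha^*y \to \alpha^*y'$ represented by $\iota_e(x(\alpha,w,y,y'))$. Since $\iota_e$ respects the equations in $W_e$, this is well defined by (R1), is a functor by (R2), and satisfies $(\beta\alpha)^* = \alpha^*\beta^*$ by (R3).
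\end{construction}

The set $R_e(K)$ increases with $K$. For finite $K$ it is recursively enumerable, uniformly in $e$ and $K$.

\begin{lemma}\label{exact}
If $W_e = R_e(K)$, then $A_e(K)$ is faithful.
\end{lemma}
\begin{proof}
Let $G_k$ be the group obtained from the groupoid $L_k$ of $A_e(K)$ by identifying all objects, i.e.\ the strict pushout of $L_k \leftarrow K_k \to 1$. The functor $L_k \to G_k$ is faithful by Lemma~\ref{faithful-pushout}.

The group $G_k$ has the same generators and relations as $L_k$. The generators in Construction~\ref{filtration} are the symbols $x(\alpha,w,y,y')$ where $\alpha$ has domain $[k]$ and $y,y' \in K$, taken modulo (R1). The relations are (R2) and (R3). Each equation in $R_e(K)$ involves just one value of $k$. So $P_e$ is the free product of the groups $G_k$ with the free group on the remaining symbols. In particular the composite
\[
L_k \longrightarrow G_k \longrightarrow P_e \xrightarrow{\ \iota_e\ } U
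\]
is faithful. This composite factors through $L_k \to A_e(K)_k$, which is therefore faithful.
\end{proof}

Fix a recursively enumerable simplicial complex $Y$, and write it as the union of a computable increasing sequence of finite complexes $Y^s$. Whenever $R_e(Y^s) \subseteq W_e$, put
\[
X^s = |A_e(Y^s)|, \qquad Q^s = X^s \sqcup^{|Y^s|} \tr{|Y^s|}.
\]
We regard these as simplicial sets, modelling the 1-truncation by the nerve of the fundamental groupoid. The pushout can be taken strictly since $|Y^s| \to X^s$ is injective. Naming arrows by elements of $\Phi$ gives enumerations of $X^s$ and $Q^s$, uniformly in $e$ and $s$. The maps $X^s \to X^t$ and $Q^s \to Q^t$, for $s \le t$, are computable on names.

We break up the property of being an aspherical extension into countably many finite problems.

\begin{definition}
A \emph{task of stage $s$} is one of the following.
\begin{enumerate}[(i)]
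\item A map $\partial\Delta^k \to \Ex Q^s$ with $k \ge 3$. A \emph{solution at stage $t \ge s$} is an extension over $\Delta^k$ of its composite to $\Ex Q^t$.
\item A map $\partial\Delta^2 \to \Ex |Y^s|$, together with an extension over $\Delta^2$ of its composite to $\Ex X^s$. A \emph{solution at stage $t \ge s$} is an extension over $\Delta^2$ of its composite to $\Ex |Y^t|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tasks}
\begin{enumerate}[(i)]
\item If $W_e = R_e(Y^t)$, then every task of stage at most $t$ has a solution at stage $t$.
\item If $R_e(Y) \subseteq W_e$ and every task has a solution at some stage, then $|Y| \to |A_e(Y)|$ is an aspherical extension.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the map $|Y^t| \to X^t$ is an aspherical extension by Lemma~\ref{exact} and Theorem~\ref{finite-dimensional}. Tasks of the first kind have solutions because $Q^t$ is 1-truncated, and tasks of the second kind because $|Y^t| \to X^t$ is faithful.

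In (ii), put $X = |A_e(Y)|$ and $Q = X \sqcup^{|Y|} \tr{|Y|}$. The Kan complexes $\Ex|Y|$, $\Ex X$, and $\Ex Q$ are the strict colimits of their counterparts at finite stages. A map into one of them from a finite simplicial set, or an equality between two such maps, appears at some finite stage. So the tasks of the first kind show that every sphere of dimension at least two in $Q$ is null-homotopic. Those of the second kind show that a loop in $|Y|$ which is null-homotopic in $X$ is null-homotopic in $|Y|$.
\end{proof}

There are algorithms which, given $e$, list the tasks of a given stage and search for a solution to a given task at a given stage. They manipulate only names, so they can be run for any $e$. They have their intended meaning at stages up to $t$ provided that $R_e(Y^t) \subseteq W_e$. We use them in a waiting argument of a kind familiar in computability theory.

\begin{construction}\label{program}
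Consider the following program, which takes $e$ as input and enumerates equations. It passes through stages $t = 0,1,2,\ldots$, and at stage $t$ it does the following.
\begin{enumerate}[(i)]
\item Start a background process which outputs all of $R_e(Y^t)$. This process keeps running regardless of what happens later.
\item For each $s \le t$, run the first $t$ steps of the algorithm listing the tasks of stage $s$.
\item For each of the finitely many tasks listed, search for a solution at stage $t$. Once all these searches have succeeded, go to stage $t+1$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{main}
Every recursively presented space $Y$ has an aspherical extension $Y \to X$ where $X$ is recursively presented and of finite type. The number of cells of $X$ in each dimension can be bounded independently of $Y$. If $Y$ is connected, then we can take $X$ to be connected with
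\[
\widetilde X \simeq \bigvee_\N \widetilde Y,
\]
and $Y$ is a retract of the covering space of $X$ corresponding to $\pi_1Y$.
\end{theorem}
\begin{proof}
Represent the space by a simplicial complex $Y = \bigcup_s Y^s$ as above. By the recursion theorem, choose $e$ such that Construction~\ref{program} on input $e$ enumerates $W_e$. Then $R_e(Y^t) \subseteq W_e$ for every stage $t$ that is reached, so the algorithms called by the program have their intended meaning.

We claim that every stage is reached. Otherwise there is a last stage $t$, and one of its searches runs forever. The program then outputs exactly $R_e(Y^t)$, so $W_e = R_e(Y^t)$. By Lemma~\ref{tasks}~(i), all the solutions being searched for exist. Hence the searches terminate, a contradiction.

It follows that $W_e = R_e(Y)$, and that every task is listed and solved at some stage. Put $X = |A_e(Y)|$. By Lemma~\ref{tasks}~(ii), the map $|Y| \to X$ is an aspherical extension. The simplicial set $X$ is enumerated, so it is recursively presented.

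The space $X$ is built by successively attaching $A_e(Y)_k \times \Delta^k$ along $A_e(Y)_k \times \partial\Delta^k$, for $k = 0,1,2,\ldots$. Each $A_e(Y)_k$ is empty or equivalent to $BU$. Choose a CW model of $BU$ with $c_j < \infty$ cells in dimension $j$. By cellular approximation, $X$ has a CW model with at most $c_0 + \cdots + c_n$ cells in dimension $n$.

Finally suppose $Y$ is connected. Then $X$ is connected, since $A_e(Y)_0$ is. By Lemma~\ref{closure} we may replace $X$ with $X \vee S^1$, so that $\pi_1Y$ has countably infinite index in $\pi_1X$. The remaining claims follow from Lemma~\ref{structure}.
\end{proof}

\begin{remark}
Until the cell count, we used only that $U$ is finitely presented and contains every finitely presented group. For $n \ge 2$, Bartholdi and Mikhailov construct such a group whose classifying space has finite $n$-skeleton~\cite{bm}. Using their group in place of Theorem~\ref{universal-group}, we get an $X$ with finite $n$-skeleton. This is enough for all the statements about finite complexes and manifolds below.
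\end{remark}

\section{Covering spaces of finite complexes}\label{covers}

\begin{theorem}\label{classification}
Let $n \ge 2$. The following are equivalent for a space $V$.
\begin{enumerate}[(i)]
\item $V$ is the universal cover of $K \vee S^1 \vee S^n$ for some finite connected complex $K$ of dimension at most $n$.
\item $V \simeq \bigvee_\N (Y \vee S^n)$ for some simply connected, recursively presented space $Y$ of dimension at most $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The universal cover of $K \vee S^1 \vee S^n$ is equivalent to $\bigvee_\N(\widetilde K \vee S^n)$. Since $\widetilde K$ is recursively presented, (i) implies (ii).

Conversely, given $Y$, let $X$ be a CW complex as in Theorem~\ref{main} and let $K$ be its $n$-skeleton. Then $\widetilde K$ is the $n$-skeleton of $\widetilde X$. By cellular approximation, the equivalence $\bigvee_\N Y \to \widetilde X$ factors through a map $j : \bigvee_\N Y \to \widetilde K$. This map is an isomorphism on homology below degree $n$, and both spaces have no homology above degree $n$. In degree $n$, it is the inclusion of a complement to the kernel $C$ of $H_n(\widetilde K) \to H_n(\widetilde X)$.

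The group $C$ is countable and free abelian, being a subgroup of the cellular chains. It is generated by attaching maps of $(n+1)$-cells, so each of its elements is represented by a sphere. Combining $j$ with spheres representing a basis of $C$, we obtain a homology equivalence of simply connected spaces. Thus $\widetilde K$ is the wedge of $\bigvee_\N Y$ with at most countably many $n$-spheres, and $\bigvee_\N(\widetilde K \vee S^n) \simeq \bigvee_\N(Y \vee S^n)$.
\end{proof}

Higman's theorem gives a finitely presented group containing all recursively presented groups. The same argument applies here.

\begin{theorem}\label{universal}
There is a connected space of finite type with a covering space that has every recursively presented connected space as a retract. For each $n \ge 2$, there are a finite $n$-complex and a closed $2n$-manifold with the same property for recursively presented connected spaces of dimension at most $n$. In each case, those retracts which are simply connected are also retracts of the universal cover.
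\end{theorem}
\begin{proof}
We can effectively list all recursively enumerable simplicial complexes, by closing each recursively enumerable set of simplices under faces. Take their disjoint union and join every vertex by an edge to one new vertex. The result $Y$ is connected and recursively presented, and it has every recursively presented connected space as a wedge summand. Theorem~\ref{main} gives a CW complex $X$ of finite type and a covering space $\widehat X$ with $Y$ as a retract.

Let $K$ be the $n$-skeleton of $X$. A map to $\widehat X$ from a space of dimension at most $n$ factors through the $n$-skeleton $\widehat K$, which covers $K$. So every retract of $\widehat X$ of dimension at most $n$ is a retract of $\widehat K$.

Embed an $n$-dimensional finite simplicial model of $K$ in $\mathbb R^{2n+1}$, and let $M$ be the boundary of a regular neighbourhood. By general position, $M \to K$ is an isomorphism on $\pi_i$ for $i < n$ and a surjection on $\pi_n$. So a map to $\widehat K$ from a space of dimension at most $n$ lifts to the corresponding cover of $M$.

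For the last claim, lift the inclusion of the retract to the universal cover.
\end{proof}

In particular, for each $n \ge 2$ there is one finite complex $K$ such that $\Omega^kY$ is a retract of $\Omega^kK$, as a $k$-fold loop space, for all $k \ge 2$ and all recursively presented connected $Y$ of dimension at most $n$. So a property of iterated loop spaces which passes to retracts holds for all finite complexes if and only if it holds for all finite-dimensional recursively presented spaces.

\begin{example}
Let $Y$ be the rational sphere $S^3_\Q$, the telescope of self-maps of $S^3$ of degrees $2,3,4,\ldots$. Theorem~\ref{main} gives a space of finite type whose universal cover is a wedge of rational 3-spheres. It is not aspherical, yet all its higher homotopy groups are rational vector spaces.
\end{example}

One might hope to realise $\widetilde Y$ itself as the universal cover, so that $\Omega Y$ would be a union of components of $\Omega X$. This is impossible in general, even if we allow finitely many copies.

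\begin{theorem}\label{sharp}
For $1 \le r < \infty$, the wedge of $r$ copies of $S^2_\Q$ is not the universal cover of any CW complex with finite 2-skeleton.
\end{theorem}
\begin{proof}
Suppose $X$ is such a complex. Put $\Gamma = \pi_1X$, and let $V = H_2(\widetilde X) \cong \Q^r$. For a $\Q\Gamma$-module $M$, the Serre spectral sequence
\[
H^p(\Gamma; H^q(\widetilde X;M)) \Longrightarrow H^{p+q}(X;M)
\]
is concentrated in the rows $q = 0,2$, with $H^2(\widetilde X;M) = \Hom(V,M)$. For $M = V$, let $u \in E_3^{0,2}$ be the identity of $V$, and put $\kappa = d_3u \in H^3(\Gamma;V)$.

Multiply using the pairing $V \otimes V \to \Sym^2V$. Since $u^2 = 0$, the Leibniz rule gives $2\mu_*\kappa = 0$, where
\[
\mu : V \to \Hom(V,\Sym^2V), \qquad \mu(v)(v') = vv'.
\]
The map $\mu$ has a $\mathrm{GL}(V)$-equivariant left inverse $\varphi \mapsto \frac1{r+1}\sum_i \partial_i\varphi(v_i)$, where $(v_i)$ is a basis and $\partial_i$ is differentiation with respect to $v_i$. Hence $\kappa = 0$, and $u$ extends to a class in $H^2(X;V)$.

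This class is represented by a $\Gamma$-equivariant cellular cocycle $C_2(\widetilde X) \to V$. The cocycle is surjective, since it induces the identity on $H_2(\widetilde X)$. As $X$ has finitely many 2-cells, $V$ is a finitely generated $\Z\Gamma$-module. But $\Gamma$ is finitely generated, so any finitely generated $\Z\Gamma$-submodule of $\Q^r$ lies in $\Z[1/m]^r$ for some $m$. This is a contradiction.
\end{proof}

\section{Outlook}\label{outlook}

It remains to determine which individual spaces are universal covers of spaces of finite type. The obstruction in Theorem~\ref{sharp} comes from a relation in cohomology, and it disappears for Eilenberg--Mac~Lane spaces. It is natural to ask whether every simply connected, recursively presented loop space occurs. One could also hope to remove the $n$-spheres from Theorem~\ref{classification}. Our construction would do this, at some cost in dimension, if each groupoid $L_m$ could be embedded in a group with a finite classifying space.

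Theorem~\ref{finite-dimensional} uses little beyond universality of pushouts and Theorem~\ref{whitehead}, both of which hold in homotopy type theory. We expect it to hold there in each fixed dimension. The infinite-dimensional argument is less clearly constructive, since it proves by contradiction that a search terminates. It would be interesting to know whether it has a counterpart for higher inductive types.

\end{document}
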